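\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\tr}{t_{\rev}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Reverse passes through a stack:\\ bases and enumeration for every rev-tier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation has rev-tier $t$ if it needs $t+1$ passes through a stack, when entries are popped only in sorted order and the leftover entries are reversed between passes. For every $t$ we describe the basis of the class of permutations of rev-tier at most $t$. The lengths of its elements are exactly $t+3,\dots,2t+3$, and the longest element is unique; the previous upper bound was $3t+3$. We give an explicit series counting permutations by length and rev-tier, and show that each class has an algebraic generating function of degree exactly $2^{t+1}$. Finally, we find the asymptotic number of permutations of length $n$ and rev-tier $t$ throughout the range $0\le t\le n-2$.
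\end{abstract}

\section{Introduction}

We first recall the language of permutation patterns.

\begin{definition}
A permutation $\pi$ \emph{contains} $\sigma$ if some subsequence of $\pi$ is in the same relative order as $\sigma$, and \emph{avoids} $\sigma$ otherwise. A \emph{class} is a set of permutations closed downward under containment. Its \emph{basis} is the set of minimal permutations outside it.
\end{definition}

Knuth~\cite{knuth} proved that one stack sorts exactly the permutations avoiding $231$. With two stacks the basis becomes infinite, whether they are placed in parallel~\cite{tarjan} or in series~\cite{murphy}, and this has motivated the study of weaker machines. Mansour, Skogman, and Smith introduced two machines that reuse a single stack. The first~\cite{tier} rereads the unsorted entries in their original order, and was enumerated through a bijection with sequences of Parker~\cite{parker}. The second~\cite{MSS} is our subject.

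\begin{definition}
In a \emph{reverse pass}, the input entries are pushed onto a stack one at a time, and the top entry is popped whenever it is the next value needed for the output $12\cdots n$. Whatever remains at the end is returned to the input in the reverse of its previous order. The \emph{rev-tier} $\tr(\pi)$ is the number of returns needed to sort $\pi$.
\end{definition}

\begin{example}
The three passes that sort $2413$ read the inputs $2413$, $342$, and $43$. Thus $\tr(2413)=2$.
\end{example}

Let $f(n,t)$ count the permutations of length $n$ and rev-tier $t$, and let $B_t$ be the basis of the class of permutations of rev-tier at most $t$. It is shown in~\cite{MSS} that elements of $B_t$ have length between $t+3$ and $3t+3$. That paper determines $B_1$ and reports computations of $B_2$ and $B_3$. It proves that $f(n,n-2)$ is an Euler number. It also gives a recursive procedure for the generating function of each rev-tier, and carries it out for $t\le2$. We know of no later improvement of these results.

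In Section~\ref{sec:basis} we prove the optimal bound $2t+3$ and describe $B_t$ for all $t$. In Section~\ref{sec:gf} we obtain one formula for the generating functions of all rev-tiers. Sections~\ref{sec:few} and~\ref{sec:many} give asymptotic formulas for $f(n,t)$ in three ranges which together cover $0\le t\le n-2$. In particular, the growth rates of the classes are
\[
4,\quad \frac{16}{3},\quad \frac{256}{39},\quad \frac{65536}{8463},\quad\dots,\qquad\text{with }\gamma_{t+1}=\frac{\gamma_t^2}{\gamma_t-1},
\]
and the rev-tier of a random permutation obeys a Gaussian local limit law with mean $\frac23(n-\log n)+O(1)$. Two things are not obtained: a formula for $|B_t|$, and a closed form for the amplitude $c(z)$ in Theorem~\ref{thm:many}, which we define by a limit.

\section{Bases of the $(t+1)$-reverse pass sortable classes}\label{sec:basis}

We extend the separated pairs of~\cite{MSS} to values that need not be consecutive.

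\begin{definition}
Let $a<b<c$ be entries of $\pi\in S_n$. The pair $(a,b)$ is \emph{down separated} by $c$ if the three entries occur in the order $b,c,a$, and \emph{up separated} by $c$ if they occur in the order $a,c,b$. For $1\le i<n$, \emph{step} $i$ is the pair $(i,i+1)$. Its \emph{letter} is $D$, $U$, or $N$ according as it is down separated, up separated, or neither. The letters of steps $1,\dots,n-1$ form the \emph{word} of $\pi$.
\end{definition}

Let $E_n$ be the Euler numbers, given by $\sum E_nx^n/n!=\sec x+\tan x$.

\begin{theorem}[Mansour, Skogman, and Smith~\cite{MSS}]\label{thm:MSS}
The rev-tier of $\pi$ is the length of the longest subsequence $DUDU\cdots$ of its word. If $\pi$ contains $\sigma$, then $\tr(\pi)\ge\tr(\sigma)$. For $n\ge2$ the largest rev-tier in $S_n$ is $n-2$, and $f(n,n-2)=E_{n-1}$ for $n\ge3$.
\end{theorem}

The next observation goes back to Claesson~\cite{claesson}; see also~\cite{MSS}.

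\begin{lemma}\label{lem:step}
If $(a,b)$ is down (up) separated, then some step $i$ with $a\le i<b$ has letter $D$ ($U$).
\end{lemma}

\begin{proof}
Let $i+1$ be the least value above $a$ that lies on the same side of the separator as $b$.
\end{proof}

\subsection{The lengths of the basis elements}

The bound $3t+3$ spends three entries on each separated pair. We show that successive pairs can always be made to share an entry.

\begin{theorem}\label{thm:zigzag}
Let $k\ge1$. Then $\tr(\pi)\ge k$ if and only if $\pi$ has entries $v_0<v_1<\dots<v_k$ such that $(v_{r-1},v_r)$ is down separated for odd $r$ and up separated for even $r$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:step} and Theorem~\ref{thm:MSS}. Conversely, suppose $\tr(\pi)\ge k$. Then there are pairs $(a_r,b_r)$, alternately down and up separated, with $a_1<b_1\le a_2<b_2\le\dots\le a_k<b_k$. Choose them to minimize $\sum_r(a_{r+1}-b_r)$, and suppose that $b_r<a_{r+1}$ for some $r$. We take $r$ odd, the other case being the mirror image.

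Let $c$ separate $(a_{r+1},b_{r+1})$. If $b_r$ is to the left of $c$, then $c$ up separates $(b_r,b_{r+1})$, and we may replace $a_{r+1}$ by $b_r$. Otherwise $a_{r+1},c,b_r,a_r$ occur in this order. Then $c$ down separates $(a_r,a_{r+1})$, and we may replace $b_r$ by $a_{r+1}$. Either change lowers the sum, a contradiction. Hence $b_r=a_{r+1}$ for all $r$.
\end{proof}

\begin{theorem}\label{thm:length}
For every $t\ge0$, the set of lengths of elements of $B_t$ is $\{t+3,t+4,\dots,2t+3\}$. The only element of length $2t+3$ is the subsequence formed by the values $1,\dots,2t+3$ in
\[
\cdots\ 10\ 11\ 6\ 7\ 2\ 3\ 1\ 5\ 4\ 9\ 8\ 13\ 12\ \cdots.
\]
\end{theorem}

\begin{proof}
Let $k=t+1$ and $\sigma\in B_t$. Take $v_0,\dots,v_k$ as in Theorem~\ref{thm:zigzag}, and any separator $c_r$ for each pair $(v_{r-1},v_r)$. These entries form a pattern of rev-tier at least $k$, so they are all the entries of $\sigma$. Thus $\sigma$ has length at most $2k+1=2t+3$. Its length is at least $t+3$ by Theorem~\ref{thm:MSS}.

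Suppose the length is $2k+1$. Then the listed entries are distinct for every choice of separators, so $c_r$ is the only separator of its pair. Let $I_r$ be the set of positions strictly between $v_{r-1}$ and $v_r$, and let $r<k$. The entries $v_{r-1}$ and $v_{r+1}$ are on the same side of $v_r$, and $v_{r+1}$ is not in $I_r$, since it would be a second separator. Hence $I_r\subset I_{r+1}$. Now $c_r$ lies in $I_{r+1}$ without being a separator there, so $c_r<v_{r+1}$. Also $c_{r+1}$ is not in $I_r$, so it lies between $v_{r-1}$ and $v_{r+1}$. It follows that $v_0=1$, $v_r=2r$, and $c_r=2r+1$, in the displayed order.

It remains to realize every length. Let $\tau\in B_{r-2}$ have length $n$ and rev-tier $r-1$. Put $\tau'=(n+1)(n+2)\tau$ if $r$ is odd, and $\tau'=\tau(n+2)(n+1)$ if $r$ is even. This appends $DN$ or $UN$, respectively, to the word, so $\tr(\tau')=r$. Deleting an old entry from $\tau'$ leaves the same construction applied to a permutation of rev-tier at most $r-2$. Deleting a new entry leaves the word of $\tau$ followed by $N$. In both cases the rev-tier is at most $r-1$, so $\tau'\in B_{r-1}$.

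For $1\le j\le k$, start with a permutation of length $j+2$ and rev-tier $j$. It lies in $B_{j-1}$ by Theorem~\ref{thm:MSS}. Applying the construction $k-j$ times gives an element of $B_t$ of length $2k+2-j$.
\end{proof}

\subsection{A description of $B_t$ for all $t$}

\begin{definition}
Ignoring the letters $N$, divide the word of $\sigma$ into maximal \emph{runs} of equal letters. A step is \emph{lone} if it forms a run by itself. An entry $j$ \emph{destroys} a separated step $i$ if one of the following holds:
\begin{enumerate}
\item $j$ is the only separator of step $i$;
\item $j=i=1$;
\item $j\in\{i,i+1\}$, $j>1$, and $(j-1,j+1)$ is not separated in the direction of step $i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:basis}
A permutation lies in $B_t$ if and only if its word begins with $D$, it has $t+1$ or $t+2$ runs, and every entry destroys a lone step in one of the first $t+1$ runs.
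\end{theorem}

\begin{proof}
Deleting the entry $1$ removes the first letter of the word. This preserves the rev-tier unless that letter is $D$, and lowers it by at most $2$ in any case. So the first two conditions are necessary, and we assume them.

Now delete an entry $j$. Steps $i>j$ keep their letters, and so do steps $i\le j-2$ that $j$ does not destroy. If $1<j<n$, steps $j-1$ and $j$ are replaced by the pair $(j-1,j+1)$. By Lemma~\ref{lem:step}, its letter is $N$ or the letter of one of those two steps. Thus a run disappears exactly when $j$ destroys all its steps. As there are at most $t+2$ runs, the rev-tier stays above $t$ exactly when none of the first $t+1$ runs disappears.

It therefore suffices to show that $j$ cannot destroy two successive steps $i<i'$ of one run. Suppose it does, and by symmetry let their letter be $D$. Then $i'\le j$. If $i'=j$, then step $j-1$ has letter $D$ or $N$. In either case a separator of step $j$ also down separates $(j-1,j+1)$, so step $j$ is not destroyed.

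If $i'<j$, then $j$ separates step $i$, so $i+1$ is to the left of $j$. Steps $i+1,\dots,i'-1$ have letter $N$, so $i'$ is also to the left of $j$. Since $i'+1$ is to the left of $i'$, the entry $j$ neither separates step $i'$ nor equals $i'+1$. Again step $i'$ is not destroyed.
\end{proof}

\begin{example}
The case of $t+2$ runs does occur. The word of $2614753$ is $DUDUDN$, and its entries $1,\dots,7$ destroy the steps $1,1,3,3,4,1,4$, respectively. This permutation has rev-tier $5$ and lies in both $B_3$ and $B_4$.
\end{example}

\section{Generating functions}\label{sec:gf}

As in~\cite{MSS}, we insert a new smallest entry and apply the kernel method, which there produces a functional equation for an auxiliary series. Tracking a permutation together with its reverse $\tau^{\rev}$ lets us work with the full series instead.

\begin{lemma}\label{lem:insert}
Suppose the $1$ of $\tau$ is in position $i$, and $\pi$ is formed by inserting a new smallest entry in position $k$. Then $\tr(\pi)=\tr(\tau)$ if $k\le i+1$, and $\tr(\pi)=1+\tr(\tau^{\rev})$ if $k\ge i+2$.
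\end{lemma}

\begin{proof}
The insertion adds a letter to the front of the word, and that letter is $D$ exactly when $k\ge i+2$. Reversal exchanges $D$ and $U$. Now apply Theorem~\ref{thm:MSS}.
\end{proof}

Let $F(x,y)=\sum_{n\ge1,\,t\ge0}f(n,t)x^{n-1}y^t=\sum_tF_t(x)y^t$. Let $h\in\Q[[x,y]]$ be the unique series with constant term $1$ satisfying
\begin{equation}\label{eq:h}
h(1+h)=(1+xh)^2(1+h-y^2),
\end{equation}
and put
\[
u(x,y)=x+x^2h,\qquad \mu(x,y)=\frac{y(1+xh)^2}{1+h}.
\]
Define $u_0=x$, $u_{j+1}=u(u_j,y)$, and $\mu_j=\mu(u_j,y)$.

\begin{theorem}\label{thm:gf}
We have
\begin{equation}\label{eq:gf}
F(x,y)=\sum_{j\ge0}\frac{\mu_0\mu_1\cdots\mu_{j-1}(1-\mu_j)}{1-u_j-u_{j+1}}.
\end{equation}
Only the terms with $j\le t$ contribute to $F_t$.
\end{theorem}

\begin{proof}
We suppress $y$ from the notation. Give each nonempty permutation the weight $y^{\tr}p^aq^b$, where $a$ and $b$ count the entries to the left and right of its $1$. Let $A(p,q)$ be the sum of the weights, so that $A(x,x)=F(x)$. The two cases of Lemma~\ref{lem:insert} replace $p^aq^b$ by $q^b(p^{a+2}-q^{a+2})/(p-q)$ and $p^{a+2}(p^b-q^b)/(p-q)$, respectively. Summing over all permutations gives
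\begin{equation}\label{eq:fe}
(p-q-p^2)A(p,q)+yp^2A(q,p)=p-q-q^2F(q)+yp^2F(p).
\end{equation}

Write $w=1+xh$, so that $u=xw$. The definitions give $\mu(1+h)=yw^2$ and $h=w^2-y\mu$. Hence
\[
u-x-u^2=-y\mu x^2,\qquad \mu(x-u-x^2)=-yu^2.
\]
Add \eqref{eq:fe} at $(p,q)=(u,x)$ to $\mu$ times \eqref{eq:fe} at $(p,q)=(x,u)$. The left sides cancel, and division by $x^2$ leaves
\[
0=(1-\mu)h-(1-y\mu)F(x)+(y-\mu)w^2F(u).
\]
Here $1-y\mu=1+h-w^2=h(1-x-u)$ and $(y-\mu)w^2=\mu(1+h-w^2)$. Therefore
\begin{equation}\label{eq:iter}
F(x)=\frac{1-\mu}{1-x-u}+\mu F(u).
\end{equation}
Since $y$ divides $\mu$, iterating this equation proves both assertions.
\end{proof}

Let $C(x)=2/(1+\sqrt{1-4x})$ be the Catalan generating function, and let $\omega(x)=xC(x)$, the compositional inverse of $x-x^2$. Put $x_0=x$, $x_{j+1}=\omega(x_j)$, and $m(x)=C(x)^2/(1+C(x)^2)$. At $y=0$ we have
\[
h=\frac1{1-x-u}=C(x)^2,\qquad u=\omega(x),\qquad \frac{\mu}{y}=m(x).
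\]
There the $h$-derivative of the difference of the two sides of \eqref{eq:h} is
\begin{equation}\label{eq:jac}
(1+C(x)^2)\sqrt{1-4x}.
\end{equation}
The term $j=t$ of \eqref{eq:gf} contributes to $F_t$ the series
\[
H_t(x)=P_t(x)\,C(x_t)^2,\qquad\text{where } P_t(x)=m(x_0)m(x_1)\cdots m(x_{t-1}).
\]

\begin{example}
Expanding \eqref{eq:iter} in $y$ gives $F_0=C(x)^2$ and
\begin{align*}
F_1&=m(x)\bigl(C(x_1)^2-C(x)^2\bigr)=x^2+8x^3+47x^4+\cdots,\\
F_2&=m(x)\left(F_1(x_1)-\frac{x^2C(x)^4}{\sqrt{1-4x}}\right)=2x^3+26x^4+228x^5+\cdots.
\end{align*}
These coefficients agree with the table in~\cite{MSS}.
\end{example}

\begin{corollary}
The series $F_t$ and $F_0+\dots+F_t$ are rational functions of $x_{t+1}$, and both are algebraic of degree exactly $2^{t+1}$.
\end{corollary}

\begin{proof}
Since $x_j=x_{j+1}-x_{j+1}^2$, the fields $\Q(x_j)$ form a tower of quadratic extensions. Each is closed under $d/dx$. Solving \eqref{eq:h} recursively shows that the coefficients of $h$ in $y$ lie in $\Q(x_1)$.

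Extract $y^t$ from \eqref{eq:iter}, expanding each $F_s(u)$ about $u=x_1$. By induction, $F_t\in\Q(x_{t+1})$ and $F_t-m(x)F_{t-1}(x_1)\in\Q(x_t)$ for $t\ge1$. Hence $F_t-H_t\in\Q(x_t)$. As $C(x_t)^2=(x_{t+1}-x_t)/x_t^2$, neither of our two series lies in $\C(x_t)$.

It remains to see that the $\C(x_j)$ are the only fields between $\C(x)$ and $\C(\zeta)$, where $\zeta=x_{t+1}$. Now $x$ is a polynomial of degree $2^{t+1}$ in $\zeta$, so $\C((1/\zeta))$ is a cyclic extension of $\C((1/x))$ of that degree, generated by $\zeta$. Thus $\C(\zeta)$ and $\C((1/x))$ are linearly disjoint over $\C(x)$, and distinct intermediate fields have distinct composita with $\C((1/x))$. The cyclic extension has only $t+2$ intermediate fields, so our list is complete.
\end{proof}

\section{Permutations of small rev-tier}\label{sec:few}

Let $\vartheta(p)=p^2/(p-1)$. Define $\gamma_0=4$, $\gamma_{t+1}=\vartheta(\gamma_t)$, $r_t=1/\gamma_t$, and
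\[
\kappa_t=\frac1{\sqrt\pi}\prod_{j=0}^{t-1}\frac{1-r_j}{1+(1-r_j)^2}\sqrt{\frac{1-r_j}{1-2r_j}}.
\]
From $\vartheta(p)=p+1+1/(p-1)$ we get $t+4\le\gamma_t\le4+4t/3$, and then $\gamma_t=t+\log t+O(1)$.

\begin{theorem}\label{thm:few}
As $n\to\infty$, uniformly for $0\le t\le n/\log^3n$,
\[
f(n,t)\sim\sum_{s\le t}f(n,s)\sim\kappa_t\,n^{-3/2}\gamma_t^{\,n}.
\]
In particular, the class of $(t+1)$-reverse pass sortable permutations has growth rate $\gamma_t$.
\end{theorem}

\begin{proof}
For large $n$ we have $nr_t\ge\frac12\log^3n$. Also $\kappa_t=2^{-t}n^{O(1)}$, because the $j$th factor of $\kappa_t$ is $\frac12(1+O(r_j))$. For $p\ge3$ we have $\omega(1/\vartheta(p))=1/p$, and the iterates of $\vartheta$ satisfy
\begin{equation}\label{eq:theta}
\vartheta^k(p)\ge p+k,\qquad \tfrac12\le(\vartheta^k)'(p)\le1.
\end{equation}
The latter holds because $\vartheta'(p)=1-(p-1)^{-2}$ and $\prod_{i\ge2}(1-i^{-2})=\frac12$.

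\emph{The terms $j<t$ of \eqref{eq:gf}.} Since $\Re C>0$, the quantity \eqref{eq:jac} is nonzero for $|x|<1/4$. So $h$ is analytic for $|x|\le0.21$ and small $|y|$. In that region $1-x-u$ is bounded away from $0$, and
\[
|u|\le\omega(|x|)+O(|y|^2),\qquad |\mu|\le\tfrac12|y|\bigl(1+O(|x|+|y|^2)\bigr).
\]

Let $R_j=1/\vartheta^j(5)$ and $\varepsilon=n^{-K}$, and take $|x|\le R_j$ and $|y|\le\varepsilon$. For $i\le j$ put $e_i=\max(0,|u_i|-R_{j-i})$. As long as $i<j$ and $e_i\le1/n$, we have
\[
e_{i+1}\le\bigl(1+O(R_{j-i}+1/n)\bigr)e_i+O(\varepsilon^2).
\]
Since $\sum_{i\le j}R_i=O(\log n)$, a large absolute constant $K$ ensures $e_i\le1/n$ for all $i\le j$. The $j$th term is therefore analytic on this polydisc and bounded by $n^{O(1)}(\varepsilon/2)^j$. By Cauchy's estimate, its coefficient of $x^{n-1}y^t$ has modulus at most $n^{O(1)}2^{-j}\varepsilon^{j-t}R_j^{-n}$.

By \eqref{eq:theta}, $\gamma_{j+1}=\vartheta^j(16/3)\ge1/R_j+1/6$, and so $1/R_j\le\gamma_t-(t-j)/6$. The terms $j<t$ thus contribute at most
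\[
n^{O(1)}2^{-t}\gamma_t^{\,n}\sum_{k\ge1}\bigl(2n^Ke^{-nr_t/6}\bigr)^k=o\bigl(\kappa_tn^{-3/2}\gamma_t^{\,n}\bigr).
\]

\emph{The term $j=t$.} We use a slit contour, as in singularity analysis~\cite{FS}. Let $\rho=r_t(1+\log^2n/n)$. By \eqref{eq:theta}, each $x\in[r_t,\rho]$ equals $1/\vartheta^t(p)$ for some $p=4-o(1)$. Then $x_i=1/\vartheta^{t-i}(p)$, so uniformly in $i\le t$,
\begin{equation}\label{eq:close}
x_i=r_{t-i}+o(r_{t-i}^2).
\end{equation}
In particular $x_i(\rho)<1/5$ for $i<t$. The series $x_i$ have nonnegative coefficients, so $x_t$ and $P_t$ are analytic on $|x|\le\rho$, and $|P_t|\le2^{-t}n^{O(1)}$ there.

The map $\omega$ preserves the sign of the imaginary part. Hence $H_t$ is analytic in this disc slit along $[r_t,\rho]$, where $|C(x_t)|\le2$. For $v>1/4$ we have $\Im C(v+i0)^2=\sqrt{4v-1}/(2v^2)$. Cauchy's formula now gives
\[
[x^{n-1}]H_t=\frac1\pi\int_{r_t}^{\rho}P_t(x)\frac{\sqrt{4x_t-1}}{2x_t^2}\,\frac{dx}{x^n}+O\bigl(2^{-t}n^{O(1)}\rho^{-n}\bigr),
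\]
and the error term is negligible.

The errors in \eqref{eq:close} sum to $o(1)$. So on $[r_t,\rho]$ we have $P_t(x)\sim P_t(r_t)$ and $x_t'(x)=\prod_{i<t}\omega'(x_i)\sim x_t'(r_t)$. Substituting $x=r_t(1+s/n)$, we obtain
\[
[x^{n-1}]H_t\sim\frac{8r_t}{\pi}\,P_t(r_t)\sqrt{4r_tx_t'(r_t)}\;n^{-3/2}\gamma_t^{\,n}\int_0^\infty\sqrt s\,e^{-s}\,ds .
\]
This equals $\kappa_tn^{-3/2}\gamma_t^{\,n}$, because
\[
4r_t=\prod_{j<t}(1-r_j),\qquad x_t'(r_t)=\prod_{j<t}\frac1{1-2r_j},\qquad P_t(r_t)=\prod_{j<t}\frac1{1+(1-r_j)^2}.
\]

Finally, for $s<t$ the formula just proved gives $f(n,s)/f(n,s+1)=O(e^{-nr_t})$. So the sum over $s\le t$ is asymptotic to its last term.
\end{proof}

\section{Permutations of large rev-tier}\label{sec:many}

For $n\ge2$ let
\[
Q_n(z)=\frac1{n!}\sum_tf(n,t)z^{n-2-t}.
\]
Write $z=\cosh L$ with $\Re L\ge0$ and $|\Im L|\le\pi$, and define
\[
G(z)=\frac{\sinh L}{L},\qquad \beta(z)=L\coth L-1,\qquad \alpha(z)=\frac{\coth L}{L}-\frac1{\sinh^2L},\qquad v(z)=-z\alpha'(z).
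\]
These functions are analytic on $\C\setminus(-\infty,-1]$. We will see that $\alpha$ decreases from $1$ to $0$ on $[0,\infty)$.

\begin{theorem}\label{thm:many}
The limit $c(z)=\lim_nQ_n(z)G(z)^{-n}n^{-\beta(z)}$ exists and is positive and analytic on $[0,\infty)$, with $c(0)=2$ and $c(1)=1$. Moreover:
\begin{enumerate}
\item[(a)] If $t\ge n/\log^3n$ and $n-t\to\infty$, and $z>0$ solves $\alpha(z)=t/n$, then
\[
f(n,t)\sim n!\,\frac{c(z)\,n^{\beta(z)}\,G(z)^n}{z^{\,n-2-t}\sqrt{2\pi n\,v(z)}}.
\]
\item[(b)] For each fixed $d\ge0$, we have $f(n,n-2-d)\sim E_{n-1}\,(2n/\pi)^d/d!$.
\end{enumerate}
\end{theorem}

The function $G$ also governs the longest alternating subsequence of a permutation. That statistic was enumerated by Stanley~\cite{stanley}, and shown to be asymptotically Gaussian by Pemantle (see~\cite{stanley}) and Widom~\cite{widom}. Our use of an integral operator follows the spectral method of Ehrenborg, Kitaev, and Perry~\cite{EKP} and Ehrenborg and Jung~\cite{EJ}. Here the operator varies with $n$, and this produces the factor $n^\beta$. The final Fourier inversion is in the manner of Bender~\cite{bender}.

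\subsection{The function $G$}

\begin{lemma}\label{lem:G}
For $z>0$ and $|\theta|<\pi$, we have $0<v(z)\le1/4$ and
\[
|G(ze^{i\theta})|\le G(z)e^{-v(z)(1-\cos\theta)}.
\]
If $|\theta|\le1$, then with an absolute implied constant,
\[
\log\frac{G(ze^{i\theta})}{G(z)}=i(1-\alpha(z))\theta-\tfrac12v(z)\theta^2+O\bigl(v(z)|\theta|^3\bigr).
\]
\end{lemma}

\begin{proof}
We have $G'/G=z/(z^2-1)-1/(L\sinh L)$. This is $O(1/|z|)$ at infinity, and is $\frac1{2(z+1)}+O(|z+1|^{-1/2})$ near $-1$. At $z=-\cosh l+i0$, with $l>0$, its imaginary part is $-\pi/((l^2+\pi^2)\sinh l)$. Cauchy's formula therefore gives
\[
\frac{G'(z)}{G(z)}=\frac1{2(1+z)}+\int_0^\infty\frac{dl}{(l^2+\pi^2)(\cosh l+z)}=\int\frac{d\eta(x)}{x+z},
\]
where $\eta$ is a probability measure on $[1,\infty)$. Put $p=z/(x+z)$. Then
\[
1-\alpha=\frac{zG'}{G}=\int p\,d\eta,\qquad v=\int p(1-p)\,d\eta,\qquad \log\frac{G(ze^{i\theta})}{G(z)}=\int\log(1-p+pe^{i\theta})\,d\eta .
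\]
The claims follow from $|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)$ and Taylor's formula.
\end{proof}

The proof shows that on $[0,\infty)$ the function $\alpha$ decreases, while $G$ increases from $G(0)=2/\pi$. Direct expansion gives
\begin{equation}\label{eq:ends}
1-\alpha\sim v\sim 2z/\pi\quad(z\to0),\qquad \alpha\sim1/L,\quad v\sim1/L^2\quad(z\to\infty).
\end{equation}

\subsection{A transfer operator}

Let $w_n$ be the step function on $[0,1]$ whose value on $(\frac{k-1}n,\frac kn]$ is $\frac1{(n-1)!}\sum z^{n-2-\tr(\tau)}$, summed over $\tau\in S_n$ with $\tau_k=1$. Thus $w_2=1$ and $\int_0^1w_n=Q_n(z)$. Define
\[
(Tw)(s)=z\int_s^1w+\int_{1-s}^1w,\qquad T_nw=(Tw)\circ\xi_n,
\]
where $\xi_n(s)=\max(k-2,0)/n$ on the cell $(\frac{k-1}{n+1},\frac k{n+1}]$. Lemma~\ref{lem:insert} says precisely that
\[
w_{n+1}=T_nw_n.
\]
Note that $0\le s-\xi_n(s)\le2/n$.

Fix a real $z_0\ge0$ and put $\Lambda=\Re L(z_0)$. We use the norm $\|w\|=\|e^{\Lambda s}w(s)\|_{L^2[0,1]}$. Constants in $O(\cdot)$ are absolute, and $X\preceq Y$ means that $|X|\le K(1+\Lambda)^KY$ for an absolute constant $K$.

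Let $\mathcal D$ be the disc $|z-z_0|\le(1+z_0)/10$, on which $|\Im L|\le2$. Both on $\mathcal D$ and on the circle $|z|=z_0$ we have $\Re L=\Lambda+O(1)$. For $z\in\mathcal D$ define
\[
\varphi(s)=e^{-\Lambda}\cosh(L(1-s)),\qquad \psi(s)=2e^{\Lambda}\frac{\sinh Ls}{\sinh L},\qquad \ell(w)=\int_0^1\psi w.
\]
Integration shows that $T\varphi=G\varphi$, $\ell T=G\ell$, and $\ell(\varphi)=1$. Both $\|\varphi\|$ and $\|\ell\|$ are $O(1)$. We write $A=T/G$ and $A_n=T_n/G$, and $\varphi\ell$ for the projection $w\mapsto\ell(w)\varphi$.

\begin{lemma}\label{lem:op}
There is $M\preceq1$, with $M\ge2$, such that the following hold for all $k\ge0$ and $n\ge M$.
\begin{enumerate}
\item[(i)] For $z\in\mathcal D$,
\[
\|A^k-\varphi\ell\|\le M(1-1/M)^k,\qquad \|A_n-A\|\le\frac Mn,\qquad \Bigl|\ell(A_n\varphi)-1-\frac\beta n\Bigr|\le\frac M{n^2}.
\]
\item[(ii)] For $z=z_0e^{i\theta}$ with $|\theta|<\pi$, and $\lambda=G(z_0)e^{-v(z_0)(1-\cos\theta)}$,
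\[
\|T^k\|\le M\lambda^k,\qquad \|T_n-T\|\le M\lambda/n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Rw(s)=w(1-s)$, so that $\|R\|\le e^\Lambda$. Let $S$ map $L^2[0,1]$ to our weighted space by $Sw=(1+e^{-L}R)(e^{-Ls}w)$. It sends $e^{-2\pi ijs}$ to $2e^{-L}\cosh((L+2\pi ij)(1-s))$, which is an eigenfunction of $T$ with eigenvalue $\sinh L/(L+2\pi ij)$. Also
\[
(1+e^{-L}R)^{-1}=\frac{1-e^{-L}R}{1-e^{-2L}}.
\]
So outside any fixed neighborhoods of $z=\pm1$, the map $S$ diagonalizes $T$ with $\|S\|\,\|S^{-1}\|=O(1)$.

The eigenvalue $G$, for $j=0$, has the largest modulus. On $\mathcal D$ we further have $|L+2\pi ij|^2\ge|L|^2+1$ for $j\ne0$. Together with Lemma~\ref{lem:G}, this proves the bounds on powers in (i) and (ii) outside those neighborhoods.

Near $\pm1$ our norm is uniformly equivalent to the $L^2$ norm, which we use instead. At $z=1$ we have $T^2=\varphi\ell$. So $\|(A-\varphi\ell)^2\|\le1/4$ near $1$, and both bounds follow there. At $z=-1$ we have $T^2=0$. So $\|T^2\|\le1/9$ near $-1$, which suffices because $\lambda\ge(2/\pi)e^{-1/2}>1/3$.

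Next, $(Tw)'=-zw+Rw$ has norm $\preceq G(z_0)\|w\|$. Integrating it from $\xi_n(s)$ to $s$ and applying Minkowski's inequality gives $\|T_n-T\|\preceq G(z_0)/n$ for $n\ge\Lambda$. Both $\lambda$ and, on $\mathcal D$, $|G|$ are within constant factors of $G(z_0)$. This proves the two perturbation bounds.

Finally, $A_n\varphi=\varphi\circ\xi_n$. On every cell but the first, the mean of $s-\xi_n(s)$ is $(3/2-s)/n+O(n^{-2})$, where $s$ is any point of the cell. The functions $\psi\varphi'$, $(\psi\varphi')'$, and $\psi\varphi''$ are $\preceq1$. Taylor's formula thus gives
\[
\ell(A_n\varphi)-1+\frac1n\int_0^1\psi\varphi'\cdot\Bigl(\frac32-s\Bigr)ds\preceq\frac1{n^2}.
\]
Now $\psi\varphi'=-2L\sinh(Ls)\sinh(L(1-s))/\sinh L$ is symmetric about $1/2$ and has integral $-\beta$. So the integral above is $-\beta$ as well.
\end{proof}

\begin{proposition}\label{prop:Q}
There is $M_1\preceq1$ such that for $|z-z_0|\le(1+z_0)/M_1$ and $n\ge M_1$,
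\[
Q_n(z)=c(z)\,n^{\beta(z)}G(z)^n\bigl(1+O(M_1/n)\bigr).
\]
On this disc $c$ is analytic, nonzero, and $O(c(z_0))$. Also $Q_n(z_0)\ge e^{-M_1}G(z_0)^n/n$ for $n\ge M_1$.
\end{proposition}

\begin{proof}
Let $g_n=w_n/G^n$, so that $g_{n+1}=A_ng_n$. Write $g_n=a_n\varphi+b_n$ with $\ell(b_n)=0$. On the kernel of $\ell$ define
\[
\|b\|_*=\sup_{k\ge0}\,(1-1/M)^{-k}\|A^kb\|.
\]
Then $\|b\|\le\|b\|_*\le M\|b\|$ and $\|Ab\|_*\le(1-1/M)\|b\|_*$. By Lemma~\ref{lem:op} there is $M'$ with $M\le M'\preceq1$ such that, for $n\ge M$,
\begin{equation}\label{eq:cone}
\begin{split}
|a_{n+1}-a_n|&\le\frac{M'}n\bigl(|a_n|+\|b_n\|_*\bigr),\\
\|b_{n+1}\|_*&\le\Bigl(1-\frac1M\Bigr)\|b_n\|_*+\frac{M'}n\bigl(|a_n|+\|b_n\|_*\bigr).
\end{split}
\end{equation}
Put $N_0=\lceil100MM'\rceil$ and $\delta=1-1/(2M)$. Call an index $n\ge N_0$ \emph{good} if $\|b_n\|_*<|a_n|$.

\emph{Step 1: one good index suffices.} Let $N$ be good, and put $q_n=\|b_n\|_*/|a_n|$. If $q_n<1$, then \eqref{eq:cone} gives $q_{n+1}\le\delta q_n+3M'/n<1$. So all later indices are good, and by induction
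\[
q_n\le\delta^{n-N}+12MM'/n.
\]
Since $a_{n+1}=a_n\ell(A_n\varphi)+\ell((A_n-A)b_n)$, Lemma~\ref{lem:op}(i) yields
\[
\log\frac{a_{n+1}}{a_n}-\beta\log\frac{n+1}n\preceq\frac1{n^2}+\frac{\delta^{n-N}}n .
\]
Hence $a_nn^{-\beta}$ has a nonzero limit $a$, and $\log(a_nn^{-\beta}/a)\preceq1/n$ for all $n\ge N$. Also $q_n\preceq1/n$ for $n\ge2N$.

Now $Q_n=G^n(a_n\int\varphi+\int b_n)$, and $\int\varphi=e^{-\Lambda}G$ has reciprocal $\preceq1$. This gives the asymptotic formula for $n\ge2N$, with $c=ae^{-\Lambda}G$.

\emph{Step 2: a good index exists at $z=z_0$.} As long as no index from $N_0$ to $n$ is good, \eqref{eq:cone} gives
\begin{equation}\label{eq:decay}
\|g_n\|\preceq\delta^{n-N_0}\|g_{N_0}\|.
\end{equation}
We compare this with lower bounds, using that $A_n$ preserves pointwise inequalities.

If $z_0\ge1$, then $\varphi$ is nonincreasing, so $A_n\varphi\ge\varphi$. Since $1\le G\le z_0$ and $\varphi\le1$, we get $z_0^{-2}\varphi\le g_n\le z_0^n$ for all $n\ge2$. As $\|\varphi\|\ge1/2$ and $\log z_0\le\Lambda$, the bound \eqref{eq:decay} fails for some $n\preceq1$. So there is a good $N\preceq1$.

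If $0<z_0<1$, then $\varphi\ge z_0$ and $\varphi$ is Lipschitz. Thus $A_n\varphi\ge(1-K_0/n)\varphi$ for some $K_0$ depending on $z_0$, and $\|g_n\|$ decays at most polynomially. If $z_0=0$, then Theorem~\ref{thm:MSS} and the classical estimate $E_n\sim2(2/\pi)^{n+1}n!$ give $\int g_n\sim2/n$. In both cases \eqref{eq:decay} eventually fails, so a good index exists.

\emph{Step 3: passing to a disc.} Suppose $z_0\ge1$, and let $\varepsilon$ be a small absolute constant. By Steps 1 and 2, we can choose a good $N\preceq1$ so large that $\|g_N/a_N-\varphi\|\le\varepsilon/M$ at $z_0$, and so large that the bound on $\log(a_Nn^{-\beta}/a)$ at $n=N$ in Step 1 is at most $1$.

Each value of $w_N$ is a polynomial in $z$ of degree less than $N$ with nonnegative coefficients. Moreover $G'/G$, $\beta'$, and $\|\partial_z\varphi\|$ are $O(1/z_0)$ near $z_0$. So for a suitable $M_1\preceq1$, on the stated disc the ratio $g_N(z)/g_N(z_0)$ is pointwise within $\varepsilon/M$ of $1$, and $\varphi$ moves by at most $\varepsilon/M$ in norm. Hence $N$ is good throughout the disc. We may also arrange that $a_NN^{-\beta}G$ varies there by a bounded factor. Step 1 now applies uniformly and gives $c(z)=O(c(z_0))$. As a uniform limit of analytic functions, $c$ is analytic.

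For $z_0\in[0,1]$ we have $\Lambda=0$. By continuity the same argument works in some neighborhood of each $z_0$, and finitely many of these cover $[0,1]$.

The last claim follows from $g_n\ge z_0^{-2}\varphi$ when $z_0\ge1$. On $[0,1]$ it holds because $c$ is bounded below and $\beta\ge-1$.
\end{proof}

\subsection{Extracting the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The statements about $c$ follow from Proposition~\ref{prop:Q}, together with $Q_n(0)=E_{n-1}/n!$ and $Q_n(1)=1$. Since $G'(0)/G(0)=2/\pi$, the proposition also gives $Q_n(s/n)/Q_n(0)\to e^{2s/\pi}$ locally uniformly in $s\in\C$. Comparing coefficients proves (b).

For (a), take $z_0=z$ and put $d=n-2-t$ and $V=nv(z)$. By \eqref{eq:ends} we have $\Lambda=O(\log^3n)$, so every quantity that is $\preceq1$ is at most $(\log n)^{O(1)}$. Also by \eqref{eq:ends}, $\min(1,z)\preceq v(z)$ and $V\to\infty$. Setting $\chi(\theta)=Q_n(ze^{i\theta})/Q_n(z)$, we have
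\[
f(n,t)=\frac{n!\,Q_n(z)}{2\pi z^{d}}\int_{-\pi}^{\pi}\chi(\theta)e^{-id\theta}\,d\theta .
\]
It suffices to show that the integral is asymptotic to $\sqrt{2\pi/V}$.

First consider the range $z|\theta|\le n^{-1/10}(1+z)$. Proposition~\ref{prop:Q} and Cauchy's estimate give $c(ze^{i\theta})\sim c(z)$, while $\beta$ changes by $O(n^{-1/10})$. Hence, uniformly in this range,
\[
\chi(\theta)\sim\bigl(G(ze^{i\theta})/G(z)\bigr)^n.
\]
For each fixed $s$, the point $\theta=s/\sqrt V$ eventually lies in the range. Since $n(1-\alpha(z))=d+2$, Lemma~\ref{lem:G} shows that $\chi(\theta)e^{-id\theta}\to e^{-s^2/2}$. It also gives the bound $|\chi(\theta)|\le2e^{-2s^2/\pi^2}$. By dominated convergence this range contributes $(1+o(1))\sqrt{2\pi/V}$.

For the remaining $\theta$, we apply Lemma~\ref{lem:op}(ii) at $ze^{i\theta}$. In the norm $\sup_j\lambda^{-j}\|T^jw\|$, the operator $T_k$ has norm at most $\lambda(1+M^2/k)$ for $k\ge M$. Starting from the pointwise bound $|w_k|\le(1+z)^k$ at $k=\lceil M\rceil$, we obtain
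\[
|Q_n(ze^{i\theta})|\le\lambda^n\exp\bigl((\log n)^{O(1)}\bigr).
\]
The lower bound on $Q_n(z)$ in Proposition~\ref{prop:Q} then gives
\[
|\chi(\theta)|\le\exp\bigl((\log n)^{O(1)}-V(1-\cos\theta)\bigr).
\]
Here $\min(1,z)\theta^2\ge n^{-1/5}$, so $V(1-\cos\theta)\ge n^{4/5}/(\log n)^{O(1)}$. The contribution of these $\theta$ is negligible.
\end{proof}

We close with the behavior of a typical permutation.

\begin{corollary}
The rev-tier of a uniformly random permutation of length $n$ has mean
\[
\tfrac23(n-\log n)-2-c'(1)+O(1/n)
\]
and variance $\frac8{45}n+O(\log n)$. Uniformly for $t=\frac23n+O(\sqrt n)$,
\[
\frac{f(n,t)}{n!}\sim\sqrt{\frac{45}{16\pi n}}\,\exp\left(-\frac{45(t-2n/3)^2}{16n}\right).
\]
\end{corollary}

\begin{proof}
We have $G(1)=1$, $\beta(1)=0$, $\alpha(1)=\beta'(1)=2/3$, and $v(1)=8/45$. By Proposition~\ref{prop:Q},
\[
\log Q_n=n\log G+\beta\log n+\log c+O(1/n)
\]
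on a fixed complex disc about $1$. Differentiating gives the mean and variance. The last formula is Theorem~\ref{thm:many}(a) with $z=1+O(n^{-1/2})$.
\end{proof}

\end{document}
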